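# Surreal integration by truncated Laplace integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Ehrlich proved that a large class of resurgent functions extends to the surreal numbers, and that the extensions carry a positive linear antidifferentiation operator. We give a short proof. Instead of summing a transseries, we compare it with a function modulo $e^{-sx}$, for every $s$. Each comparison involves finitely many integrals over compact paths, so the construction needs no growth estimates.

## 1. The theorem

Costin and Ehrlich [CE], building on [CEF], constructed an extension operator $\mathsf E$ and an antidifferentiation operator $\mathsf A_{\mathbf{No}}$ for a class $\mathcal F_{\mathcal R}$ of Écalle–Borel sums. We recall this class in §5. Their proof [CE, §§5–8] is the only one I know. It establishes Borel summation, and then Écalle–Borel summation, as isomorphisms preserving derivatives and primitives, and transports the result to $\mathbf{No}$.

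Some steps have general counterparts. Berarducci and Mantova [BM] interpret transseries as differentiable functions on the positive infinite surreals. Mantova [M] proves that these functions are monotone, simplifying and extending work of Edgar [Ed]. We use none of these results.

Fix a real interval $I=(x_0,\infty)$. Let $\operatorname{st}a\in\mathbb R\cup\{\pm\infty\}$ be the standard part of $a\in\mathbf{No}$, and put $J=\{a\in\mathbf{No}:\operatorname{st}a>x_0\}$. Derivatives on $J$ have the $\varepsilon$–$\delta$ definition, with surreal $\varepsilon,\delta$.

**Theorem.** There are a vector space $\mathcal F$ of real-analytic functions on $I$, closed under differentiation, and explicit operators $\mathsf E$ and $\mathsf A_{\mathbf{No}}$ with the following properties.

**A. Extension.** For $f\in\mathcal F$, the function $\mathsf Ef:J\to\mathbf{No}$ extends $f$, depends $\mathbb R$-linearly on $f$, and satisfies $(\mathsf Ef)'=\mathsf E(f')$. For $x_0\ge0$, $\mathsf E$ sends $x^\beta e^{\lambda x}$ and $x^n\log x$ to the surreal functions with the same formulas.

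**B. Antidifferentiation.** For functions $g,h$ of the form $\alpha\,\mathsf Ef$, with $\alpha\in\mathbf{No}$ and $f\in\mathcal F$:

1. $(\mathsf A_{\mathbf{No}}g)'=g$.
2. $\mathsf A_{\mathbf{No}}(g+h)=\mathsf A_{\mathbf{No}}g+\mathsf A_{\mathbf{No}}h$, and $\mathsf A_{\mathbf{No}}(\alpha g)=\alpha\mathsf A_{\mathbf{No}}g$ for all $\alpha\in\mathbf{No}$.
3. If $a\le b$ in $J$ and $g\ge0$ on $[a,b]$, then $\mathsf A_{\mathbf{No}}g(a)\le\mathsf A_{\mathbf{No}}g(b)$.
4. $\mathsf A_{\mathbf{No}}(x^n)=x^{n+1}/(n+1)$ for integers $n\ge0$.
5. $\mathsf A_{\mathbf{No}}(\exp)=\exp$.
6. $\mathsf A_{\mathbf{No}}(g')-g$ is constant.

**C. Scope.** $\mathcal F$ contains every member of $\mathcal F_{\mathcal R}$ analytic on $I$. On these functions the operators are those of [CE]. Moreover, $\mathsf E$ is multiplicative on the algebra $\mathcal F_{-,\mathcal R}$ of [CE].

This contains the main antidifferentiation theorem of [CE, §8.3], whose operator is defined on the functions $\alpha\,\mathsf Ef$ with $f\in\mathcal F_{\mathcal R}$. It also contains the extension theorem of [CE, §8.2]. The constructions commute with shrinking $I$, so fixing $I$ loses nothing. They use no choice.

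**What is new** is the proof.

- Summation is replaced by a congruence. Closure under primitives then follows from one linear differential equation and the integrability of $e^{-sx}$. Parts A and B need no bounds on Borel transforms, fixed-point argument, convolution identity or nonresonance condition. Growth bounds enter only in §5, because they occur in the definition of $\mathcal F_{\mathcal R}$.
- Positivity at infinite arguments follows from a single formula, (2), for the increment of a monomial. Positivity across the gap at $\infty$ follows by taking standard parts.

The formulas for $\mathsf E$ and the use of a Borel-plane differential equation come from [CE]. Comparing increments monomial by monomial is an idea found in [Ed, M]. Truncated Laplace integrals are familiar from the Borel–Ritt theorem.

## 2. Series as surreal functions

For surreals, write $u\preceq v$ or $u=O(v)$ if $|u|\le n|v|$ for some integer $n$. Write $u\prec v$ if $n|u|<|v|$ for all $n$. Further, $u\asymp v$ means $u\preceq v\preceq u$, and $u\sim v$ means $u-v\prec v$. We use two standard facts.

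**Normal forms** [C, N]. $\mathbf{No}$ is the field of real generalized power series in the elements $\omega^y$. A family is *summable* if the union of its supports is reverse well-ordered and each $\omega^y$ occurs in finitely many members. Summable families can be added, multiplied, regrouped and rescaled by reals. Real formal power series can be evaluated at infinitesimals, compatibly with ring operations and substitution.

Every $\omega^y$ occurring in a sum occurs in a summand. Hence:

> **(D)** If each member of a summable family is $\prec v$, so is the sum. The same holds for $\preceq v$, with no uniformity required.

**The exponential** [G, Ch. 10]. The map $\exp:(\mathbf{No},+)\to(\mathbf{No}^{>0},\cdot)$ is an increasing isomorphism extending the real exponential. It is given by its power series at infinitesimals, and it sends purely infinite numbers to elements $\omega^y$. Also $\log u\prec u$ for positive infinite $u$.

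Considering infinitesimal and non-infinitesimal $u>0$ separately gives
$$
1-e^{-u}\asymp\min(1,u)\asymp\min(1,\log(1+u)),\qquad \log(1+u)\preceq u. \tag{1}
$$

Put $\ell_0=x$, $\ell_1=\log x$ and $\ell_2=\log\log x$. A *monomial* is
$$
\mathfrak n=e^{r_0x}x^{r_1}(\log x)^{r_2}=\exp(r_0\ell_0+r_1\ell_1+r_2\ell_2),\qquad r_i\in\mathbb R.
$$
Order monomials lexicographically by their exponents. The *level* of $\mathfrak n\ne1$ is the least $i$ with $r_i\neq0$. A *series* is a formal sum $T=\sum c_{\mathfrak n}\mathfrak n$ with real coefficients and reverse well-ordered support. Series are differentiated termwise.

**Lemma 1.** Let $T$ be a series with leading term $c\mathfrak m$, and let $a<b$ be positive infinite surreals.

(a) The sum $T(a)=\sum c_{\mathfrak n}\mathfrak n(a)$ exists, and $T(a)\sim c\mathfrak m(a)$.

(b) This function has derivative $T'(a)$ at $a$.

(c) $T(b)-T(a)$ has the same sign as $T'(a)$.

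*Proof.* (a) We have $\ell_0(a)\succ\ell_1(a)\succ\ell_2(a)\succ1$. Thus $\mathfrak n_1<\mathfrak n_2$ implies $\mathfrak n_1(a)\prec\mathfrak n_2(a)$. Split each $\ell_i(a)$ into its purely infinite part, its real part and its infinitesimal part $\varepsilon_i$. Then
$$
\mathfrak n(a)=\omega^{y(\mathfrak n)}\Phi_{\mathfrak n}(\varepsilon_0,\varepsilon_1,\varepsilon_2),
$$
where $\Phi_{\mathfrak n}$ is a real power series with nonzero constant term, and $y$ is strictly increasing. So our family arises by rescaling and regrouping the product of the summable families $(\omega^{y(\mathfrak n)})_{c_{\mathfrak n}\ne0}$ and $(\varepsilon_0^i\varepsilon_1^j\varepsilon_2^k)$. It is therefore summable, and (D) gives $T(a)\sim c\mathfrak m(a)$.

(b) For infinitesimal $h$, the logarithmic series gives $\ell_i(a+h)=\ell_i(a)+h\ell_i'(a)+O(h^2)$, with $\ell_i'(a)\preceq1$. Exponentiating,
$$
\mathfrak n(a+h)-\mathfrak n(a)-h\mathfrak n'(a)\preceq h^2\mathfrak n(a).
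$$
By (D), $T(a+h)-T(a)-hT'(a)\preceq h^2\mathfrak m(a)$, which proves (b).

(c) Constants are trivial, so we may delete the constant term and assume $T\ne0$. Write $\Delta u=u(b)-u(a)$ and $\delta_i=\min(1,\Delta\ell_i)$. Since $\Delta\ell_{i+1}=\log(1+\Delta\ell_i/\ell_i(a))$, (1) gives
$$
0<\Delta\ell_{i+1}\prec\Delta\ell_i,\qquad \delta_i/\ell_i(a)\preceq\delta_{i+1}\le\delta_i.
$$
If $\mathfrak n$ has level $i$, then $\Delta\log\mathfrak n\sim r_i\Delta\ell_i$. So $\Delta\mathfrak n$ has the sign of $r_i$, as does $\mathfrak n'(a)$. By (1),
$$
\Delta\mathfrak n\asymp\delta_i\max(\mathfrak n(a),\mathfrak n(b)). \tag{2}
$$

Let $\mathfrak n<\mathfrak m$ have levels $i$ and $j$ respectively. The monomial $\mathfrak q=\mathfrak n/\mathfrak m<1$ is decreasing, so (2) yields
$$
\Delta\mathfrak n/\Delta\mathfrak m\preceq\mathfrak q(a)\,\delta_i/\delta_j.
$$
The right side is infinitesimal. For $i\ge j$ this holds because $\delta_i\le\delta_j$. For $i<j$ the right side is $\preceq(\mathfrak q\,\ell_i\cdots\ell_{j-1})(a)$. This monomial is still $<1$, because $\mathfrak q$ has level $i$ and $\ell_i\cdots\ell_{j-1}$ has level $i+1$.

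By (D), $\Delta T\sim c\Delta\mathfrak m$. In particular $\Delta T/(c\Delta\mathfrak m)>1/2$ for every $b>a$. Letting $b\to a$ gives $T'(a)/(c\mathfrak m'(a))\ge1/2$. Since $\Delta\mathfrak m$ and $\mathfrak m'(a)$ have the same sign, so do $\Delta T$ and $T'(a)$. ∎

## 3. Expansions of real functions

### Truncated Laplace integrals

Call a convergent real power series $Y(p)$ *continuable* if there is a set $\Omega\subset(0,\infty)$, finite in each bounded interval, with the following property. For each positive $t\notin\Omega$, the germ $Y$ continues analytically along every path that follows $[0,t]$ and passes each point of $\Omega$ on a sufficiently small upper or lower semicircle.

We weight these finitely many paths $\gamma$ by Écalle's organic average [EM], the average used in [CE]. The first side is chosen by a fair coin. Between consecutive points $u<v$ of $\Omega$, the side changes, independently, with probability $(v-u)/(2v)$. We need only three properties of the resulting weights $w_\gamma$:

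- They sum to $1$.
- They are invariant under reflection in the real axis.
- Summing over the two choices at a point gives the weights with that point deleted. Indeed, the correlations of the sides multiply: $(u/v)(v/z)=u/z$.

Define
$$
\widetilde Y=\sum_{n\ge0}Y^{(n)}(0)\,x^{-n-1},\qquad
L_tY(x)=\sum_\gamma w_\gamma\int_\gamma e^{-xp}Y(p)\,dp.
$$
Thus $Y$ is the Borel transform of $\widetilde Y$. The function $L_tY$ is entire, and real for real $x$. It is unchanged by shrinking the semicircles or enlarging $\Omega$, so it is linear in $Y$. The parameter $t$ always avoids the discrete set of singular points involved.

Let $\mathcal O_s$ be the space of smooth germs $g$ at $+\infty$ with $g^{(n)}=O(e^{-sx})$ for every $n\ge0$. For families of germs, write
$$
g_t\equiv h_t\quad\text{if, for every }s,\quad g_t-h_t\in\mathcal O_s\ \text{ for all sufficiently large }t.
$$
This relation respects linear combinations, differentiation and multiplication by monomials.

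Differentiation under the integral and integration by parts give
$$
(L_tY)'=-L_t(pY),\qquad L_t\Big(\int_0^pY\Big)\equiv x^{-1}L_tY. \tag{3}
$$
The omitted boundary term is a constant times $e^{-tx}/x$. Both rules hold exactly for the map $Y\mapsto\widetilde Y$.

If $Y\ne0$, then $L_tY$ is asymptotic to the leading term of $\widetilde Y$ as $x\to+\infty$. Indeed, all paths share an initial segment $[0,\eta]$, where Watson's lemma applies, and the rest contributes $O(e^{-\eta x})$. Similarly, by the third property of the weights,
$$
L_{t'}Y-L_tY=O(e^{-tx})\qquad(t'>t). \tag{4}
$$

### Admissible series

A *block* is a series $x^\beta e^{\lambda x}\widetilde Y$, with $\beta,\lambda\in\mathbb R$ and $Y$ continuable. A series is *admissible* if it has a presentation
$$
T=P(x)\log x+\sum_i x^{\beta_i}e^{\lambda_ix}\widetilde Y_i,
$$
where $P$ is a polynomial, the summands are blocks, and only finitely many $\lambda_i$ exceed any given real number. Its *truncated sums* are the finite sums
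$$
S_tT=P(x)\log x+\sum_{\lambda_i>-t}x^{\beta_i}e^{\lambda_ix}L_tY_i.
$$
Since $\widetilde1=1/x\equiv L_t1$, each $x^\beta e^{\lambda x}$ is a block congruent to its truncated sums.

**Lemma 2.** Up to $\equiv$, the family $S_tT$ is independent of the presentation and linear in $T$. The series $T'$ is admissible, and $(S_tT)'\equiv S_t(T')$. If $T$ has leading term $c\mathfrak m$, then for all large $t$ we have $S_tT\sim c\mathfrak m$ as $x\to+\infty$.

*Proof.* A block with $\lambda<-s$ contributes an element of $\mathcal O_s$. So for each $s$ only finitely many blocks matter, and congruences can be checked blockwise.

By (3), replacing $(\beta,Y)$ by $(\beta+1,\int_0^pY)$ preserves a block, and preserves its truncated sums up to $\equiv$. We may therefore merge blocks with the same $\lambda$ and the same $\beta$ modulo $\mathbb Z$. After merging, distinct blocks have disjoint supports.

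A merged presentation of $0$ thus has $P=0$ and all $Y_i=0$. This proves independence of the presentation, and linearity follows. In a merged presentation of $T\ne0$, the truncated sum of each nonzero block is asymptotic to that block's leading term. These terms cannot cancel, which proves the last assertion.

Finally, by (3), differentiating a block or its truncated sum replaces $Y$ by
$$
(\lambda-p)Y+\beta\int_0^pY. \tag{5}
$$
The term $P\log x$ has derivative $P'\log x+P/x$, which is congruent to its truncated sums. ∎

**Lemma 3.** Every admissible series has an admissible primitive.

*Proof.* Powers of $x$ and $P\log x$ have elementary admissible primitives. For a block $x^\beta e^{\lambda x}\widetilde Y$, solve
$$
(\lambda-p)V'+\beta V=Y,\qquad V(0)=0. \tag{6}
$$
If $\lambda\ne0$, there is a unique analytic solution at $0$. If $\lambda=0$, first split off finitely many powers of $x$, so that $Y=\sum_{n>|\beta|}y_np^n$. Then $V=\sum y_np^n/(\beta-n)$ is a convergent solution.

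The equation is linear, so $V$ continues wherever $Y$ does, except possibly through $\lambda$. Hence $W=V'$ is continuable. By (5), $x^\beta e^{\lambda x}\widetilde W$ is a primitive of the block. Add these primitives. ∎

**Definition.** A real-analytic function $f$ on $I$ has *expansion* $T$ if $T$ is admissible and $f\equiv S_tT$. Let $\mathcal F$ be the space of functions having an expansion.

By Lemma 2, a nonzero series cannot be an expansion of $0$. So the expansion $T_f$ is unique and linear in $f$, and $T_{f'}=T_f'$. Moreover, $f$ is asymptotic to the leading term of $T_f$, or tends to $0$ if $T_f=0$. The map $f\mapsto T_f$ is not injective, since $e^{-x^2}$ has expansion $0$, but the proof does not need injectivity.

**Lemma 4.** Every $f\in\mathcal F$ has a unique primitive $\mathsf Af\in\mathcal F$ whose expansion has no constant term. The map $\mathsf A$ is linear.

*Proof.* Let $F$ be a real primitive of $f$, and $U$ an admissible primitive of $T_f$. Then $(F-S_tU)'\equiv0$. Integrating from $+\infty$ gives, for each $s>0$ and all large $t$,
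$$
F-S_tU-C_t\in\mathcal O_s,\qquad\text{where } C_t=\lim_{x\to\infty}(F-S_tU).
$$
By (4), $S_{t'}U-S_tU\to0$ as $x\to\infty$ when $t'>t$ are large. So $C_t$ is eventually a constant $C$, and $F$ has expansion $U+C$. Subtract the constant term of this expansion from $F$. Uniqueness holds because real primitives differ by constants, and it implies linearity. ∎

## 4. Proof of parts A and B

For $f\in\mathcal F$, define
$$
\mathsf Ef(r+\varepsilon)=\sum_{n\ge0}\frac{f^{(n)}(r)}{n!}\varepsilon^n,\qquad \mathsf Ef(a)=T_f(a), \tag{7}
$$
where $r\in I$, $\varepsilon$ is infinitesimal and $a$ is positive infinite.

**Part A.** Clearly $\mathsf E$ is linear and $\mathsf Ef$ extends $f$. The identity $(\mathsf Ef)'=\mathsf E(f')$ holds at infinite points by Lemma 1(b). It holds at finite points because every real formal power series $\Phi$ satisfies
$$
\Phi(\varepsilon+h)-\Phi(\varepsilon)-h\Phi'(\varepsilon)\in h^2\,\mathbb R[[\varepsilon,h]].
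$$
The functions $x^\beta e^{\lambda x}$ and $x^n\log x$ are their own expansions, so they extend correctly at infinite points. They do so at finite points because the surreal $\exp$ and $\log$ are given there by their Taylor series.

**Part B.** On the $\mathbf{No}$-linear span of $\mathsf E\mathcal F$, put
$$
\mathsf A_{\mathbf{No}}\Big(\sum_i\alpha_i\mathsf Ef_i\Big)=\sum_i\alpha_i\mathsf E(\mathsf Af_i).
$$
To see that this is well defined, suppose $\sum\alpha_i\mathsf Ef_i=0$. By real linearity we may assume that the finitely many $\alpha_i$ are independent over $\mathbb R$. Evaluation at real points then gives $f_i=0$ for all $i$.

Property 2 holds by definition. Properties 1, 4, 5 and 6 hold for $\mathsf A$, and part A carries them to $\mathsf A_{\mathbf{No}}$.

For property 3, we may assume $a<b$ and, after scaling by a positive surreal, that $g=\mathsf Ef$ with $f\ne0$. Put $F=\mathsf Af$ and $G=\mathsf EF$.

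*Case 1: $\operatorname{st}a<\operatorname{st}b$.* On the real interval between these standard parts, $f$ is nonnegative and has isolated zeros. Hence
$$
\operatorname{st}G(a)=F(\operatorname{st}a)<F(\operatorname{st}b)=\operatorname{st}G(b),
$$
where $F(+\infty)$ means the limit. For infinite $b$, the last equality holds because both sides are read off from the leading term of $T_F$, and both vanish if $T_F=0$.

*Case 2: $a$ and $b$ are infinite.* Apply Lemma 1(c) to $T_F$. The case $T_F=0$ is trivial.

*Case 3: $\operatorname{st}a=\operatorname{st}b=r\in I$.* Splitting at $r$ and reflecting if necessary, assume $a=r+u$ and $b=r+v$ with $0\le u<v$. Let $c(x-r)^m$ be the first nonconstant term of the Taylor series of $F$. Since $v^n-u^n\asymp v^{n-1}(v-u)$ for $n\ge1$, (D) gives
$$
G(b)-G(a)\sim c(v^m-u^m),\qquad g(b)\sim mcv^{m-1}.
$$
Thus $c>0$ and $G(b)>G(a)$. ∎

## 5. Proof of part C

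We recall the class $\mathcal F_{\mathcal R}$ from [CE, §§5.5, 6.3, 7.1], omitting nonresonance, which we do not need. Its transseries are admissible series with endlessly continuable Borel transforms. Each consists of a term $P\log x$, a Laurent polynomial, finitely many blocks with $\lambda>0$, and blocks
$$
B_k=x^{k\cdot\nu}e^{-(k\cdot\mu)x}\widetilde Y_k,\qquad k\in\mathbb Z_{\ge0}^d,
$$
where $\nu\in\mathbb R^d$ and $\mu\in(0,\infty)^d$.

Write $\mathbf mY(p)$ for the weighted mean of the branches of $Y$ at $p>0$. The summability condition is that, for some $C\ge1$,
$$
|\mathbf mY_k(p)|\le C^{|k|+1}e^{Cp}\qquad(p>0). \tag{8}
$$
The finitely many other blocks need an exponential bound only for large $p$. Where a bound is imposed, it is understood that $\mathbf mY(p)\,dp$ represents the averaged contour integral, as it does for integrable singularities. There are also exponential bounds along the other rays, uniform in $k$ in nonsingular directions.

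The Écalle–Borel sum $ST$ is obtained by replacing each $\widetilde Y$ by $LY=\lim_{t\to\infty}L_tY$. These sums form $\mathcal F_{\mathcal R}$. Members of $\mathcal F_{-,\mathcal R}$ involve only the blocks $B_k$.

**The sum $ST$ has expansion $T$.** Work in a half-strip $\operatorname{Re}x\ge x_1$, $|\operatorname{Im}x|\le1$, with $x_1$ large. Integrating the bounds gives
$$
|LY_k|\le C^{|k|+1},\qquad LY-L_tY=O(e^{-t\operatorname{Re}x})\ \text{ for each block}. \tag{9}
$$
Hence $|SB_k|\le Ce^{-(k\cdot\mu)\operatorname{Re}x/2}$. The series $ST$ therefore converges uniformly, and the blocks omitted from $S_tT$ contribute $O(e^{-t\operatorname{Re}x/2})$. For large $t$, the truncation errors of the finitely many retained blocks satisfy the same bound. Cauchy's inequalities give $ST-S_tT\in\mathcal O_{t/2}$.

Thus $f=ST$ lies in $\mathcal F$ and $T_f=T$. In particular $S$ is injective, and (7) is exactly the definition of $\mathsf Ef$ in [CE]. Only (9) was used. So this also covers nonintegrable singularities all along the axis, when the averaged contour integrals converge absolutely with the same bounds.

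**The antiderivatives agree.** Costin and Ehrlich take the primitive of $ST$ to be $SU$, where $U$ is the formal primitive of $T$ without constant term. We check that $U$ is in their class and that $SU=\mathsf A(ST)$.

The construction in Lemma 3 preserves the shape of the series and endless continuability. On a ray starting at $q$ and lying at distance $\rho>0$ from $\lambda$, equation (6) gives
$$
V(p)=K(p,q)V(q)+\int_q^pK(p,u)\frac{Y(u)}{\lambda-u}\,du,\qquad W=\frac{Y-\beta V}{\lambda-p},
$$
where
$$
K(p,u)=\Big(\frac{p-\lambda}{u-\lambda}\Big)^{\beta},\qquad |K(p,u)|\le e^{|\beta||p-u|/\rho}.
$$
Averaging commutes with integration and with multiplication by single-valued analytic functions. So the same formulas hold for the averages. An exponential bound therefore passes from $Y$ to $V$ and $W$, with the rate increased by at most $|\beta|/\rho$.

For $B_k$ with $k\ne0$, take $q=0$. In any fixed direction other than the negative axis, $\rho$ is at least a positive constant times $k\cdot\mu$. Thus $1/\rho$ and $|\beta|/\rho$ are bounded independently of $k$, and the uniform bounds, including (8), are preserved. For the remaining blocks, and along the negative axis (a singular direction), start the ray beyond $\lambda$. Hence $U$ is in the class.

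For large $x$, the boundary terms in (3) now tend to $0$ as $t\to\infty$. Termwise differentiation gives $(SU)'=ST$. Since $SU$ has expansion $U$, Lemma 4 gives $SU=\mathsf A(ST)$.

**Multiplicativity.** Here alone we use, as [CE] does, Écalle's theorem that convolution preserves endless continuability and that the organic average satisfies $\mathbf m(Y*Z)=\mathbf mY*\mathbf mZ$ (see [EM]).

Write $f,g\in\mathcal F_{-,\mathcal R}$ with common $\mu,\nu$, and with Borel transforms $Y_k,Z_k$. The product $T_fT_g$ has Borel transforms $\sum_{j\le k}Y_j*Z_{k-j}$, which satisfy (8) with a larger $C$. Its sum is $fg$, by the convolution theorem and absolute convergence. Hence $T_{fg}=T_fT_g$, and both formulas in (7) give $\mathsf E(fg)=\mathsf Ef\,\mathsf Eg$. ∎
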